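# Average entanglement entropy of random states across the SU(2) sectors of a spin lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Haar-average entanglement entropy of $L$ spins of size $s$ with fixed total spin $J$ and magnetization $M$, through constant order in $L$. The results cover every $s$, every $M$, every subsystem fraction $f$ including $f=\frac12$, and every $J$ whose density stays away from saturation. We first reduce the average to a deterministic variational problem, with an exponentially small error. For $J\gg\sqrt L$ we obtain a closed formula, in which the half cut adds a term proportional to $\sqrt L$ and no further constant. For $J\sim\sqrt L$ we obtain universal crossover functions. For $J\ll\sqrt L$ the constant term is independent of $J$, $M$, and $s$, contrary to what earlier finite-size numerics suggested.

## I. Introduction

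Random pure states are the usual benchmark for entanglement in chaotic many-body systems. Page computed their average entropy in the absence of constraints [1], and his volume law is the one seen in mid-spectrum eigenstates of nonintegrable Hamiltonians [2]. A conserved quantity changes both the volume law and its corrections. For a U(1) charge these changes are known through constant order, and they include a term proportional to $\sqrt L$ when the system is cut in half [2–6].

Less is known for SU(2), because a sector with $J>0$ is not a direct sum of tensor products. Patil, Hackl, Fagan, and Rigol [7] solved the singlet sector for $s=\frac12$ (see also Ref. [8]). They treated $J=O(1)$ numerically and extensive $J$ within an approximation, both at $M=0$. They left open the exact constant term and the sectors with $J\sim\sqrt L$, which contain most of the Hilbert space.

The closest later work is by Chakraborty, Hackl, and Kieburg [9], who derived the constant term for $s=\frac12$, $M=0$, extensive $J$, and $f<\frac12$. Bianchi and collaborators [10, 11] computed a different quantity, the entropy of the SU(2)-invariant observables of a subsystem, which does not depend on $M$. Jindal and Hosur [12] used semiclassical arguments to obtain logarithmic corrections for chaotic eigenstates.

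In this work we remove the restrictions of Ref. [9] on $s$, $M$, and $f$, and we treat all scalings of $J$ below saturation. Theorem 1 gives the average up to exponentially small terms. Theorem 2 gives its expansion for $J=O(\sqrt L)$, and Theorem 3 does so for $J\gg\sqrt L$.

Two known ideas enter the proofs. The first is the deterministic equivalent for random matrices with a variance profile [13]. We derive the version we need, with explicit errors, from the relation between expected determinants and matchings [14]. The second is to write a covariant spin channel as a mixture of losses followed by cloning, as in Chiribella's identity [15] (see also Ref. [16]).

Section II fixes the setting, and Sec. III collects the Hilbert space dimensions. The reduction to a deterministic problem is in Sec. IV, and the two ranges of $J$ are treated in Sec. V. We summarize in Sec. VI. Three appendices contain the technical steps.

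## II. Entanglement entropy and SU(2) symmetry

Consider $L$ spins of size $s$, with local dimension $d=2s+1$. Subsystem $A$ has $L_A=fL$ sites and its complement $B$ has $L_B=L-L_A$ sites. We write $\langle S_A\rangle$ for the average of

$$S_A=-\operatorname{Tr}\rho_A\ln\rho_A,\qquad \rho_A=\operatorname{Tr}_B|\psi\rangle\langle\psi|, \tag{1}$$

over Haar-random unit vectors with total spin $J$ and $J_z=M$. Since $S_A=S_B$, and a global rotation reverses $M$, we take $f\le\frac12$ and $M\ge0$.

We fix $s$, $f>0$, and $j_*<1$, and let $L\to\infty$ along any sequence of sectors with $J\le j_*sL$. The symbols $c$ and $C$ denote positive constants independent of $L$, and $x\asymp y$ means $c\le x/y\le C$. We set $\omega=J/\sqrt L$.

For later comparison, the singlet result of Ref. [7] reads, with $d=2$,

$$\langle S_A\rangle=fL\ln d+\tfrac32[f+\ln(1-f)]-\tfrac12\delta_{f,1/2}+o(1). \tag{2}$$

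## III. Hilbert space dimensions

Let $D_M$ be the number of states with $J_z=M$. The multiplicity of spin $J$ is $n_J=D_J-D_{J+1}$, which is also the dimension of our sector. Superscripts $A$ and $B$ denote the same quantities in the subsystems.

Put $Z(h)=\sum_{m=-s}^se^{hm}$. For $|q|<s$, define $h=h(q)$, $\beta(q)$, and $\kappa(q)$ by

$$(\ln Z)'(h)=q,\qquad \beta=\ln Z(h)-hq,\qquad \kappa=(\ln Z)''(h). \tag{3}$$

Then $\beta$ is even, $\beta'=-h$, and $\beta''=-1/\kappa\le-1/s^2$. Also $\beta(0)=\ln d$, $\beta(\pm s)=0$, and $\kappa_0\equiv\kappa(0)=s(s+1)/3$.

Appendix A shows that, uniformly for densities in compact subsets of $(-s,s)$,

$$D_M=\frac{e^{L\beta(M/L)}}{\sqrt{2\pi L\kappa(M/L)}}\,[1+O(L^{-1})], \tag{4}$$

$$\frac{n_J}{2J+1}=L^{-3/2}\exp\!\left[L\beta(\hat q)+\chi(\hat q)+O(L^{-1})\right],\qquad \hat q=\frac{J+\frac12}{L}. \tag{5}$$

Here $\chi(q)=\ln[\sinh(h/2)/(q\sqrt{2\pi\kappa})]$ is smooth and even. Equation (5) holds down to $J=0$. For $J\ge1$ it implies

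$$n_J=(1-e^{-h(J/L)})\,D_J\,[1+O(J^{-1})]. \tag{6}$$

We also use

$$D_M\le e^{L\beta(M/L)},\qquad D_{M+t}\le Ce^{-h(M/L)t}D_M. \tag{7}$$

The first bound holds for all $M$. The second holds for $M/L$ in a compact range and all integers $t\ge0$.

## IV. Reduction to a deterministic problem

### A. Blocks and their weights

We label the blocks of $A$ by $a=(J_A,m)$ and those of $B$ by $b=(J_B,m_B)$. Their dimensions are $n_a=n^A_{J_A}$ and $n_b=n^B_{J_B}$. The Clebsch–Gordan coefficients define a probability distribution

$$p_{ab}=\frac{n_an_b}{n_J}\,|\langle J_A,m;J_B,m_B|J,M\rangle|^2, \tag{8}$$

with marginals $p_a$ and $p_b$. We use $\mathbb E$ and $\mathbb P$ for this distribution. The averaged density matrices $\langle\rho_A\rangle$ and $\langle\rho_B\rangle$ have eigenvalues $\lambda_a=p_a/n_a$ and $\lambda_b=p_b/n_b$. We set $K_A=-\ln\lambda_a$ and $K_B=-\ln\lambda_b$, so that $\mathbb EK_A$ is the entropy of $\langle\rho_A\rangle$.

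After summing Eq. (8) over $m$ and $m_B$, the sum over $J_B$ telescopes:

$$p(J_A)=\frac{n^A_{J_A}}{n_J}\left[D^B_{J-J_A}-D^B_{J+J_A+1}\right]. \tag{9}$$

The exchange symmetry of the Clebsch–Gordan coefficients gives a second exact formula,

$$\lambda_a=\frac{2J+1}{n_J}\sum_{J_B}\frac{n^B_{J_B}}{2J_B+1}\,\mu_a(J_B). \tag{10}$$

Here $\mu_a$ is the distribution of the total spin in the product state $|J,M\rangle\otimes|J_A,-m\rangle$.

Let $x=J_A-fJ$. Strong concavity of $\beta$ gives

$$L_A\beta\!\left(\tfrac{J_A}{L_A}\right)+L_B\beta\!\left(\tfrac{J-J_A}{L_B}\right)\le L\beta\!\left(\tfrac JL\right)-\frac{cx^2}{L}.$$

Together with Eqs. (5), (7), and (9), this yields

$$p(J_A)\le CL^{3/2}e^{-cx^2/L},\qquad \lambda_a\le CL^{3/2}e^{-L_A\beta(J_A/L_A)-cx^2/L}. \tag{11}$$

The last exponent is at most $-cL$, because $\beta(J_A/L_A)\ge c$ unless $|x|\ge cL$. The same bounds hold for $B$. There are $O(L^2)$ blocks, so $\epsilon\equiv\sum_a\lambda_a+\sum_b\lambda_b\le e^{-cL}$ for large $L$.

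Equations (5) and (7) also give $n^B_{J_B}/(2J_B+1)\le Cd^{L_B}L^{-3/2}$ and $n_J/(2J+1)\ge cd^LL^{-3/2}e^{-C\omega^2}$. Hence

$$\lambda_a\le Ce^{C\omega^2}d^{-L_A},\qquad \mathbb P(K_A>L_A\ln d+y)\le e^{-y}. \tag{12}$$

The first bound follows from Eq. (10), and the second from $\sum_an_a=d^{L_A}$.

### B. Variational formula

Let $\phi(u)=u-1-\ln u$. For $t>0$, let $V(t)$ be the minimum over positive $u_a,v_b$ of

$$\Phi_t(u,v)=\sum_an_a\phi(u_a)+\sum_bn_b\phi(v_b)+\frac1t\sum_{a,b}p_{ab}u_av_b. \tag{13}$$

This function is strictly convex in $(\ln u,\ln v)$. Its minimizer satisfies $1/u_a=1+\sum_bp_{ab}v_b/(tn_a)$ and the analogous equation for $v_b$. In particular, $t/(t+\lambda_a)\le u_a\le1$.

**Theorem 1.** *In every sector considered, $\langle S_A\rangle=\mathcal S+O(e^{-cL})$, where*

$$\mathcal S=\int_0^\infty\left[V(t)-\ln(1+1/t)\right]dt. \tag{14}$$

*Let $\mathcal A$ be an event depending only on $a$, and $\mathcal B$ an event depending only on $b$, with $\mathbb P(\mathcal A\cup\mathcal B)=1$. Then*

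$$\mathcal S\ge\mathbb E\left[\min(K_A,K_B)-\tfrac12e^{-|K_A-K_B|}\right], \tag{15}$$

$$\mathcal S\le\mathbb E\left[K_A1_{\mathcal A}+K_B1_{\mathcal A^c}\right]+\mathbb P(\mathcal A\cap\mathcal B). \tag{16}$$

The proof is in Appendix B.

For $f<\frac12$ the two bounds coincide up to exponentially small terms. Indeed, $K_A\ge\ln n_a$ and $\mathbb P(K_A>\ln n_a+y)\le CL^2e^{-y}$, and likewise for $B$. By Eqs. (5) and (11), for any small $\delta>0$,

$$K_B-K_A\ge(1-2f)L\beta(J/L)-\delta L$$

outside an event of exponentially small probability. Moreover, $\mathbb EK_A^2=O(L^2)$. Taking $\mathcal A$ to be the sure event and $\mathcal B$ empty, we obtain

$$\langle S_A\rangle=\mathbb EK_A+O(e^{-cL})\qquad(f<\tfrac12). \tag{17}$$

## V. Entanglement entropy for fixed $J$ and $M$

Every sequence of sectors has a subsequence of one of the types treated below.

### A. Spin $J=O(\sqrt L)$

Suppose that $(J^2-M^2)/(\kappa_0L)\to R_\perp^2$ and $M/\sqrt{\kappa_0L}\to R_z$. Let $R\in\mathbb R^3$ be uniformly distributed on the circle with these cylindrical coordinates, and let $\xi$ be an independent standard Gaussian vector in $\mathbb R^3$. For bounded continuous functions $v$ that are symmetric about the $z$ axis, define

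$$(\mathcal Kv)(X)=(1-f)^{-3/2}\,\mathbb E_R\!\left[e^{(|R|^2-|Y|^2)/2}\,v(Y)\right],\qquad Y=\frac{R-\sqrt f\,X}{\sqrt{1-f}}. \tag{18}$$

**Theorem 2.** *For $f<\frac12$,*

$$\langle S_A\rangle=fL\ln d+\tfrac32[f+\ln(1-f)]-\frac{f|R|^2}{2}+\mathcal I\!\left(\frac{fR_\perp^2}{2(1-f)}\right)+o(1), \tag{19}$$

$$\mathcal I(y)=2y-\int_{\mathbb C}\frac{d^2\zeta}{\pi}\,e^{-|\zeta|^2}\ln I_0\!\left(2\sqrt y\,|\sqrt y+\zeta|\right), \tag{20}$$

*where $I_0$ is the modified Bessel function. For $f=\frac12$, $\langle S_A\rangle=\frac L2\ln d+\Sigma(R_\perp,R_z)+o(1)$, with*

$$\Sigma=\int_0^\infty\Big\{\mathbb E_\xi\big[u_\tau(\xi)-1-2\ln u_\tau(\xi)\big]-\ln(1+1/\tau)\Big\}\,d\tau. \tag{21}$$

*Here $u_\tau$ is the unique continuous, axially symmetric solution with values in $(0,1]$ of*

$$1/u_\tau=1+\mathcal Ku_\tau/\tau. \tag{22}$$

*For $R_\perp=0$,*

$$\Sigma(0,R_z)=\tfrac34-\tfrac32\ln2-\frac{R_z^2}{4}-\frac{R_z}{\sqrt{2\pi}}-\tfrac12e^{R_z^2/2}\operatorname{erfc}\frac{R_z}{\sqrt2}. \tag{23}$$

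*In particular, Eq. (2) holds for every $s$ and $M$ whenever $J=o(\sqrt L)$.*

*Proof.* Associate with a block $a$ a vector $X_a$, defined up to rotations about $z$, with length $(J_A+\frac12)/\sqrt{\kappa_0L_A}$ and $z$ component $m/\sqrt{\kappa_0L_A}$. Define $Y_b$ likewise. By Eq. (5), under the probability weights $\gamma_a=n_ad^{-L_A}$ the pair $(|X_a|,X_{a,z})$ converges in law to $(|\xi|,\xi_z)$.

Take any sequence of blocks with $X_a\to X$. In the basis $|J,M+\ell\rangle\otimes|J_A,-m-\ell\rangle$, the squared total spin is tridiagonal. For fixed $\ell$, and in units of $\kappa_0L$, its diagonal entries tend to $|R|^2+f|X|^2-2\sqrt fR_zX_z$. Its off-diagonal entries tend to $\sqrt fR_\perp X_\perp$.

Therefore all moments of $J_B(J_B+1)/(\kappa_0L)$ under $\mu_a$ tend to those of $|R-\sqrt fX|^2$. The supports are bounded, so the laws converge. Inserting Eq. (5) in Eq. (10), we find

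$$d^{L_A}\lambda_a\,\mathbb E[v(Y_b)\,|\,a]-(\mathcal Kv)(X_a)\to0, \tag{24}$$

uniformly for bounded $X_a$. By Eq. (12), both terms are bounded uniformly in $a$.

*The case $f<\frac12$.* Put $w=\mathcal K1$. Equations (17) and (24) give

$$\langle S_A\rangle-L_A\ln d\to-\mathbb E_\xi[w(\xi)\ln w(\xi)].$$

Completing the square shows that $w$ is the density of $X=\sqrt fR+\sqrt{1-f}\,\xi$ relative to the standard Gaussian. The limit is therefore minus the relative entropy of $X$ with respect to $\xi$.

At fixed $R$, that relative entropy is $\frac f2|R|^2-\frac32[f+\ln(1-f)]$. Averaging over the circle lowers it by the mutual information between $X$ and $R$. After rescaling, the transverse part of $X$ is $\sqrt y\,e^{i\varphi}+\zeta$, with $\varphi$ uniform, $\zeta$ a standard complex Gaussian, and $y=fR_\perp^2/[2(1-f)]$. Its density at $\zeta'$ is $\pi^{-1}e^{-|\zeta'|^2-y}I_0(2\sqrt y|\zeta'|)$. The mutual information is thus Eq. (20), the known capacity of a phase-modulated Gaussian channel [17]. This proves Eq. (19).

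*The case $f=\frac12$.* Let $\bar w=\sup w$, which is finite. The map $u\mapsto(1+\mathcal Ku/\tau)^{-1}$ sends functions with values in $(0,1]$ to functions with values in $[\tau/(\tau+\bar w),1]$. It contracts the distance $\sup|\ln u-\ln u'|$ by the factor $\bar w/(\tau+\bar w)$. Hence Eq. (22) has a unique solution.

Set $t=\tau d^{-L/2}$ and $V_L(\tau)=d^{-L/2}V(t)$. A change of variables in Eq. (14) gives

$$\mathcal S=\tfrac L2\ln d+\int_0^\infty[V_L(\tau)-\ln(1+1/\tau)]\,d\tau.$$

Evaluate $d^{-L/2}\Phi_t$ at the trial point $u_a=u_\tau(X_a)$, $v_b=u_\tau(Y_b)$. By Eqs. (22) and (24), its value tends to

$$\mathbb E_\xi\left[2\phi(u_\tau)+u_\tau\mathcal Ku_\tau/\tau\right]=\mathbb E_\xi\left[u_\tau-1-2\ln u_\tau\right].$$

Its derivative with respect to $\ln u_a$ at that point is

$$\gamma_a\left[u_a-1+u_a\,d^{L/2}\lambda_a\,\mathbb E[v_b|a]/\tau\right].$$

The bracket is bounded and tends to zero uniformly for bounded $X_a$. The same holds for $b$, so the $\ell^1$ norm of the gradient tends to zero. The trial point and the true minimizer both have coordinates in an interval $[c_\tau,1]$ with $c_\tau>0$. By convexity, $V_L(\tau)$ has the same limit as the trial value.

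Equations (12), (B3), and (B4) give $0\le V_L\le\tau^{-1/2}$ and $|V_L-1/\tau|\le C/\tau^2$. Dominated convergence proves Eq. (21).

If $R_\perp=0$, Eq. (22) couples only the two points $X=(R+\xi)/\sqrt2$ and $Y=(R-\xi)/\sqrt2$. It is then the stationarity condition of the two-variable problem in Eq. (B5), with $w(X)$ and $w(Y)$ in place of $\lambda$ and $\lambda'$. Thus $\Sigma$ equals the right side of Eq. (15) with $K_A=-\ln w(X)$ and $K_B=-\ln w(Y)$. Both have mean $\frac34-\frac32\ln2-R_z^2/4$, and $K_B-K_A=R_z\xi_z$. Averaging over $\xi_z$ gives Eq. (23). Setting $R=0$ in Eqs. (19) and (23) gives Eq. (2). ∎

We note two consequences. (i) The constant term is the same for all $J=O(1)$. The dependence on $J$ suggested by the fits in Ref. [7] does not survive as $L\to\infty$. (ii) Since $\mathcal I(y)=y+O(y^2)$, at $M=0$ and $f<\frac12$ the entropy exceeds the singlet value by $f^2R_\perp^2/[2(1-f)]+O(R_\perp^4)$. The singlet sector is therefore not the most entangled one.

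### B. Spin $J\gg\sqrt L$

Now let $\omega\to\infty$, which includes extensive $J$. We evaluate $h$, $\beta$, and $\kappa$ at $q=J/L$ and set

$$\nu=\frac1{e^h-1},\qquad G=1+(1-f)\nu,\qquad r=J-M.$$

Note that $h\asymp J/L$ and $G\asymp G-1\asymp L/J$. For integers $k\ge0$, define the distribution

$$Q(k)=\sum_i\binom ri\Big(\frac fG\Big)^i\Big(1-\frac fG\Big)^{r-i}\binom ki\frac{(1-1/G)^{k-i}}{G^{i+1}}. \tag{25}$$

It is the photon statistics of the number state $|r\rangle$ after mixing, at transmissivity $f$, with a thermal mode of occupation $\nu$.

**Theorem 3.** *If $J/\sqrt L\to\infty$, then*

$$\begin{aligned}\langle S_A\rangle={}&fL\beta-h\sqrt{\frac{\kappa L}{2\pi}}\;\delta_{f,1/2}+S_{\rm mag}+\frac{f+\ln(1-f)}2\\&+\ln(1-e^{-h})-\frac{(1-f)h}{e^h-1}+o(1),\end{aligned} \tag{26}$$

*where*

$$S_{\rm mag}=\begin{cases}\dfrac12\ln\left[\pi ef(1-f)\coth\dfrac h2\;\dfrac{J^2-M^2}{J}\right]&\text{if }(J^2-M^2)/L\to\infty,\\[3mm]-\sum_kQ(k)\ln Q(k)&\text{if }J^2-M^2=O(L).\end{cases} \tag{27}$$

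*Proof.* **Distribution of $J_A$.** Put $\sigma^2=f(1-f)\kappa L$ and $z=x/\sigma$. Then $\sigma\ge c\omega$ and $h\sigma\asymp\omega$. For $|x|\le cL$, Eqs. (4), (5), and (9) give $p(J_A)\le C(J_A+1)J^{-1}\sigma^{-1}e^{-cz^2}$. Using Eq. (11) for larger $|x|$, we have for all $J_A$

$$p(J_A)\le C\sigma^{-1}e^{-cz^2}. \tag{28}$$

Call $J_A$ *typical* if $|z|\le\omega^{1/10}$. The remaining values contribute $o(1)$ to the mean of any polynomial in $|z|$ and $\omega$.

For typical $J_A$, the second term in Eq. (9) is $O(e^{-c\omega^2})$ times the first, by Eq. (7). Expanding Eqs. (4) and (6), with $\kappa'=d\kappa/dq$, gives

$$p(J_A)=\frac{e^{-z^2/2}}{\sqrt{2\pi}\,\sigma}\left[1+a_1z+a_3z^3+O\!\left(\frac{1+z^6}{\omega^2}\right)\right], \tag{29}$$

$$a_1=\frac{\sigma\nu}{\kappa L_A}-\frac{\sigma\kappa'}{2\kappa}\Big(\frac1{L_A}-\frac1{L_B}\Big),\qquad a_3=\frac{\sigma^3\kappa'}{6\kappa^2}\Big(\frac1{L_A^2}-\frac1{L_B^2}\Big).$$

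Both coefficients are $O(1/\omega)$. In the means of $z$, $|z|$, and $z^2$, sums can be replaced by integrals with error $O(\sigma^{-2})$, since the integrands have derivatives of bounded variation. The $\kappa'$ terms cancel in $\mathbb Ez=a_1+3a_3+O(\omega^{-2})$, because $\sigma^2(1/L_A+1/L_B)=\kappa$. We obtain

$$h\,\mathbb Ex=(1-f)h\nu+o(1),\qquad h\,\mathbb E|x|=h\sigma\sqrt{2/\pi}+o(1). \tag{30}$$

We also have $\mathbb Ez^2\to1$ and $\mathbb E[z^2\operatorname{sgn}z]\to0$.

**Entropy of $\langle\rho_A\rangle$.** Let $\Delta=\sqrt{G(G+r)}$. Appendix C proves that $S_{\rm mag}=\ln\Delta+O(1)$ and that, uniformly for typical $J_A$,

$$\mathbb E[\Lambda_m|J_A]=o(1),\qquad \mathbb E[\Lambda_m^2|J_A]=O(1),\qquad \Lambda_m\equiv-\ln p(m|J_A)-S_{\rm mag}. \tag{31}$$

Define $K_0=fL\beta+\ln(1-e^{-h})+\frac12\ln(1-f)+S_{\rm mag}$, and define $\Theta_A$ by

$$K_A=K_0-hx+\Theta_A. \tag{32}$$

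By Eq. (9),

$$K_A=\ln n_J-\ln\left[D^B_{J-J_A}-D^B_{J+J_A+1}\right]-\ln p(m|J_A).$$

Equations (4) and (6) then give $\Theta_A=fz^2/2+\Lambda_m+o(1)$ for typical $J_A$.

For the remaining $J_A$, note that $c\le h\Delta\le C\omega$, so $|K_0-L_A\ln d|\le C\omega^2$. By Eqs. (12) and (28), the fourth moment of $\Theta_A$ is at most polynomial in $\omega$. The Cauchy–Schwarz inequality shows that these values contribute $o(1)$ to $\mathbb E\Theta_A^2$. Thus

$$\mathbb E\Theta_A\to f/2,\qquad \mathbb E\Theta_A^2=O(1),\qquad \mathbb E[\Theta_A\operatorname{sgn}x]\to0.$$

Equations (17), (30), and (32) prove the theorem for $f<\frac12$.

**The half cut.** At $f=\frac12$, define $x'=J_B-J/2$ and $\Theta_B$ in the same way. The triangle inequality gives $y\equiv x+x'\ge0$. Hence $\mathcal A=\{x\ge0\}$ and $\mathcal B=\{x'\ge0\}$ satisfy the hypothesis of Theorem 1.

For typical $J_A$, the telescoping sum and Eq. (7) give $\mathbb P(y\ge t|J_A)\le Ce^{-cht}$. For all $J_A$, we have $hy\le2hJ_A\le C(\omega^2+\omega|z|)$. It follows that

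$$\Gamma\equiv hy+|\Theta_A|+|\Theta_B|$$

has a bounded second moment. In contrast, $h|x|\asymp\omega|z|$ diverges in probability. The event $\mathcal N=\{h|x|\le\Gamma\}$ therefore satisfies $\mathbb P(\mathcal N)\to0$ and $\mathbb E[\Gamma1_{\mathcal N}]\to0$. It contains $\mathcal A\cap\mathcal B$.

Put $U=K_A1_{\mathcal A}+K_B1_{\mathcal A^c}$. Since $K_A-K_B=-2hx+hy+\Theta_A-\Theta_B$, we have

$$0\le U-\min(K_A,K_B)\le\Gamma1_{\mathcal N},\qquad \mathbb E\,e^{-|K_A-K_B|}\to0.$$

The bounds (15) and (16) now give $\mathcal S=\mathbb EU+o(1)$.

On $\mathcal A\cap\mathcal B$ we have $|K_B-K_0|\le\Gamma$. So in $\mathbb E[U-K_0]$ we may replace $\mathcal A^c$ by $\mathcal B$ at a cost $o(1)$. Using the symmetry between $A$ and $B$, and taking $\operatorname{sgn}0=1$,

$$\mathcal S=K_0+\mathbb E[(\Theta_A-hx)(1+\operatorname{sgn}x)]+o(1)=\mathbb EK_A-h\,\mathbb E|x|+o(1).$$

Equation (30) with $\sigma=\sqrt{\kappa L}/2$ completes the proof. ∎

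For $s=\frac12$, $M=0$, and fixed spin density $j=2J/L\in(0,1)$, Eq. (26) becomes

$$\begin{aligned}\langle S_A\rangle={}&fL\beta-\frac{\sqrt{1-j^2}}{2\sqrt{2\pi}}\ln\frac{1+j}{1-j}\,\sqrt L\,\delta_{f,1/2}+\frac12\ln\frac{\pi ef(1-f)L}2\\&+\frac{f+\ln(1-f)}2+\ln\frac{2j}{1+j}-\frac{(1-f)(1-j)}{2j}\ln\frac{1+j}{1-j}+o(1).\end{aligned} \tag{33}$$

Here $\beta$ is the binary entropy of $(1+j)/2$. The part with $f<\frac12$ is the case treated in Ref. [9].

We add three remarks. (i) Equation (33) differs from the SD$_2$ approximation of Ref. [7] by the constant

$$\langle S_A\rangle-\langle S_A\rangle^{\rm SD_2}\to-\frac12\ln j-\frac{f(1-j)}{2j}\ln\frac{1+j}{1-j}\qquad(f\le\tfrac12). \tag{34}$$

The volume, $\sqrt L$, and $\ln L$ terms of that approximation are therefore exact, including at the half cut.

(ii) For extensive $J$ and $f<\frac12$, the terms of Eq. (26) other than $S_{\rm mag}$ are the invariant entropy found in Refs. [10, 11].

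(iii) For extensive $J$, the logarithmic term is $\frac12\ln(1+J-|M|)+O(1)$. It equals $\frac12\ln L$ in the bulk of a multiplet and disappears at its ends.

## VI. Summary and discussion

We obtained the average entanglement entropy through constant order in all SU(2) sectors with spin density bounded away from saturation. The singlet formula holds for all $J\ll\sqrt L$. For $J\sim\sqrt L$ the entropy is given by crossover functions in which the microscopic spin enters only through the unit $\sqrt{\kappa_0L}$. Beyond that scale it is given by Eq. (26). The sector dimensions are exponentially large, so concentration of measure [18] makes these values typical as well as average.

The analysis has three limits. It does not cover $J/(sL)\to1$, where the blocks are no longer exponentially large. For $f=\frac12$ and $R_\perp>0$, the crossover function is expressed through Eq. (22), for which we have no closed solution. Finally, our statements concern Haar-random states. Hamiltonian eigenstates also conserve energy, which can change the constant term. The formulas above provide the reference against which that change can be measured.

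## Appendix A: Asymptotics of the dimensions

Choose $h=h(q)$ with $q=M/L$. Fourier inversion gives

$$D_M=\frac{e^{L\beta(q)}}{2\pi}\int_{-\pi}^{\pi}e^{L\psi(\theta)}d\theta,\qquad e^{\psi(\theta)}=\frac{Z(h+i\theta)}{Z(h)}e^{-i\theta q}.$$

We have $|e^\psi|\le e^{-c\theta^2}$ on $[-\pi,\pi]$. Near zero, $\operatorname{Re}\psi=-\kappa\theta^2/2+O(\theta^4)$. Because $Z$ is even, $\operatorname{Im}\psi=O(h\theta^3)$. Laplace's method gives Eq. (4).

Using the same contour for $D_{M+t}$ multiplies the integrand by $e^{-(h+i\theta)t}$. Taking absolute values gives the second bound in Eq. (7). The first follows from $D_Me^{hM}\le Z(h)^L$.

For $n_J=D_J-D_{J+1}$, take $q=\hat q$. The integrand acquires the factor

$$2\sinh\frac{h+i\theta}2=2\sinh\frac h2\cos\frac\theta2+2i\cosh\frac h2\sin\frac\theta2.$$

The first term gives Eq. (5). The second contributes only through $\sin(L\operatorname{Im}\psi)=O(Lh\theta^3)$, so it is smaller by a factor $O(1/L)$. Angles bounded away from zero contribute exponentially little, which is negligible because $h\ge c/L$.

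## Appendix B: Proof of Theorem 1

**Gaussian matrices.** Replace the random unit vector by a complex Gaussian vector with covariance $1/n_J$ on the sector. Its norm and direction are independent, so its reduced operator $\varrho$ satisfies $\langle S_A\rangle=-\langle\operatorname{Tr}\varrho\ln\varrho\rangle+O(1/n_J)$.

The operator $\varrho$ is a direct sum over $m$. At fixed $m$, its coefficient matrix has independent entries. Correlations between different $m$ do not affect the average of a sum over $m$. We may therefore take $\varrho=WW^\dagger$, where $W$ has independent centered complex Gaussian entries, of variance $\sigma_{ab}=p_{ab}/(n_an_b)$ in block $(a,b)$.

We use the identity

$$-x\ln x=\int_0^\infty[\ln(1+x/t)-x\ln(1+1/t)]\,dt. \tag{B1}$$

Since $\langle\operatorname{Tr}\varrho\rangle=1$, it suffices to prove that $\int_0^\infty|I(t)-V(t)|\,dt\le e^{-cL}$, where $I(t)=\langle\ln\det(1+WW^\dagger/t)\rangle$.

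**Concentration.** Let $\mathcal D(t)=\langle\det(1+WW^\dagger/t)\rangle$. The derivative of the log determinant with respect to $\overline W$ is $(t+WW^\dagger)^{-1}W$, whose operator norm is at most $1/(2\sqrt t)$. Its $(a,b)$ block has squared Hilbert–Schmidt norm at most $n_a/(4t)$. As a function of the underlying standard real Gaussians, the log determinant thus has squared Lipschitz constant at most $\sum_{ab}\sigma_{ab}n_a/(2t)\le\epsilon/(2t)$.

A function $F$ of standard Gaussians with Lipschitz constant $\ell$ obeys $\ln\langle e^F\rangle\le\langle F\rangle+\ell^2/2$ [19]. Together with Jensen's inequality, this gives

$$0\le\ln\mathcal D(t)-I(t)\le\epsilon/t. \tag{B2}$$

**The expected determinant.** By the Cauchy–Binet formula, $\mathcal D$ is a sum over matchings of rows with columns. Group the matchings by their numbers $\ell_{ab}$ of edges between blocks, with row sums $\ell_a$ and column sums $\ell_b$. Writing $(n)_\ell=n!/(n-\ell)!$,

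$$\mathcal D=\sum_\ell\prod_{ab}\frac{(\sigma_{ab}/t)^{\ell_{ab}}}{\ell_{ab}!}\prod_a(n_a)_{\ell_a}\prod_b(n_b)_{\ell_b}.$$

Let $(u,v)$ minimize $\Phi_t$. Put $y_{ab}=p_{ab}u_av_b/t$ and $P_y(k)=e^{-y}y^k/k!$. The sum can be rewritten exactly as

$$\mathcal D=e^{V}\Big(\prod_{\rm blocks}\frac{n!\,e^n}{n^n}\Big)\sum_\ell\prod_{ab}P_{y_{ab}}(\ell_{ab})\prod_aP_{n_au_a}(n_a-\ell_a)\prod_bP_{n_bv_b}(n_b-\ell_b).$$

Each Stirling factor lies between $1$ and $e\sqrt n$, and the last sum is at most one.

For a lower bound, let $d^{-2L}\le t\le1$ and keep only the term $\ell_{ab}=\lfloor y_{ab}\rfloor$. Stationarity gives $\sum_by_{ab}=n_a(1-u_a)$. Each block is coupled to $O(L)$ others, so $n_au_a\le n_a-\ell_a\le n_au_a+CL$. Also $e^{-CL}\le n_au_a\le e^{CL}$ and $y_{ab}\le e^{CL}$.

Each of the $O(L^3)$ nontrivial pair factors is therefore at least $e^{-CL}$. Each of the $O(L^2)$ block factors is at least $e^{-CL^2}$. Hence $|\ln\mathcal D-V|\le CL^4$ in this range of $t$.

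**Small and large $t$.** For all $t>0$,

$$0\le I,V\le\sum_an_a\ln(1+\lambda_a/t)\le(d^{L_A}/t)^{1/2}, \tag{B3}$$

$$\frac1t-\frac{\mathbb E[\lambda_a+\lambda_b]}{2t^2}\le I,V\le\frac1t. \tag{B4}$$

For $I$, these follow from Jensen's inequality, from $x-x^2/2\le\ln(1+x)\le x$, and from $\langle\operatorname{Tr}\varrho^2\rangle=\mathbb E[\lambda_a+\lambda_b]$.

For $V$, the upper bounds follow by setting $v=1$ and either $u_a=(1+\lambda_a/t)^{-1}$ or $u=1$. For the lower bound in Eq. (B4), write

$$\Phi_t=\mathbb E\left[\phi(u_a)/\lambda_a+\phi(v_b)/\lambda_b+u_av_b/t\right].$$

Then use $\phi(u)\ge(1-u)^2/2$ and $uv\ge u+v-1$ on $(0,1]$, and minimize each term.

Now split the integral at $t=d^{-2L}$ and $t=\sqrt\epsilon$. Use Eq. (B3) on the first interval and Eq. (B4) on the last. On the middle interval use $|I-V|\le CL^4+\epsilon/t$. The total is $O(d^{-L/2}+L^4\sqrt\epsilon)$, which proves Eq. (14).

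**Lower bound.** Minimizing inside the last expectation gives $V\ge\mathbb EV_0(t;\lambda_a,\lambda_b)$, where

$$V_0(t;\lambda,\lambda')=\min_{u,v>0}\left[\phi(u)/\lambda+\phi(v)/\lambda'+uv/t\right]. \tag{B5}$$

Take $\lambda\ge\lambda'$. At the minimum, $y\equiv uv/t=(1-u)/\lambda=(1-v)/\lambda'$. Thus $t=(1-\lambda y)(1-\lambda'y)/y$ and $\partial_tV_0=-y/t$. Two integrations by parts give, as $T\to\infty$,

$$\int_0^TV_0\,dt=TV_0(T)+Ty(T)+\int_{y(T)}^{1/\lambda}t\,dy=1+\ln T-\ln\lambda-\frac{\lambda'}{2\lambda}+o(1).$$

Subtracting $\int_0^T\ln(1+1/t)\,dt=1+\ln T+o(1)$ proves Eq. (15).

**Upper bound.** Let $\pi_b=\mathbb P(\mathcal A^c|b)$. Choose $u_a=(1+\lambda_a/t)^{-1}$ on $\mathcal A$, $u_a=1$ elsewhere, and $v_b=(1+\pi_b\lambda_b/t)^{-1}$. Bounding $u_av_b$ by $u_a$ on $\mathcal A$ gives

$$V\le\sum_{a\in\mathcal A}n_a\ln(1+\lambda_a/t)+\sum_bn_b\ln(1+\pi_b\lambda_b/t).$$

By Eq. (B1),

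$$\mathcal S\le\mathbb E[K_A1_{\mathcal A}+K_B1_{\mathcal A^c}]-\sum_bp_b\pi_b\ln\pi_b.$$

Outside $\mathcal B$ we have $\pi_b=0$, and on $\mathcal B$ we use $-\pi_b\ln\pi_b\le1-\pi_b$. This proves Eq. (16). ∎

## Appendix C: Distribution of the subsystem magnetization

We prove Eq. (31) along an arbitrary sequence of typical $J_A$, which gives uniformity. Such a sequence has $J_A=fJ[1+o(1)]$. Write $J_\pm=J\pm J_A$, $k=J_A-m$, and $k_0=rJ_A/J$.

**Continuity of the entropy.** Call a sequence of distributions $p$ on the integers *regular* if

$$p(k)\le C/\Delta,\qquad \sum_kp(k)(k-k_0)^2\le C\Delta^2.$$

For a regular $p$,

$$\sum_kp\ln^2(\Delta p)\le C\sum_k\sqrt{p/\Delta}\le C.$$

The first step uses $x\ln^2x\le C\sqrt x$ for bounded $x$. The second uses the Cauchy–Schwarz inequality with weight $1+(k-k_0)^2/\Delta^2$. In particular, the entropy of $p$ is $\ln\Delta+O(1)$.

If two regular sequences approach each other in total variation, their entropies differ by $o(1)$. To see this, consider $-\sum_kp\ln(\Delta p)$. The terms with $|k-k_0|>A\Delta$ contribute $O(1/A)$, by the Cauchy–Schwarz and Chebyshev inequalities. On the remaining window, apply the uniform continuity of $x\ln x$ to $x=\Delta p$. Then let $A\to\infty$.

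It thus suffices to show that $p(m|J_A)$ is regular and close in total variation to a regular law with entropy $S_{\rm mag}+o(1)$.

**Reduction to spin-$\frac12$ multiplicities.** The law $p(m|J_A)$ is a mixture of squared Clebsch–Gordan coefficients, with weights proportional to $n^B_{J_B}$ for $J_-\le J_B\le J_+$. Let $h_B=h((J_-+\frac12)/L_B)$. Choose $\Omega\in J_-+\mathbb Z$ nearest to $(J_-+\frac12)\coth(h_B/2)$. Then

$$\Omega=(1-f)(2\nu+1)J\,[1+o(1)],\qquad \Omega\asymp\Omega-J_-\asymp L.$$

Let $p'$ be the mixture obtained by using instead the multiplicities of $2\Omega$ spins of size $\frac12$. These are proportional to $(2J_B+1)/[(\Omega-J_B)!\,(\Omega+J_B+1)!]$.

Apply Eq. (5) to both sets of multiplicities, regarded as functions of $Y=(J_B+\frac12)^2$. The terms containing $\beta$ have second derivatives $O(L^{-3})$ in $Y$. By the choice of $\Omega$, their first derivatives at $J_B=J_-$ agree up to $O(L^{-2})$. The terms containing $\chi$ have derivatives $O(L^{-2})$.

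The two sets of weights are therefore proportional, with relative error $O(\ln^4L/L)$, while $Y$ exceeds its minimum by at most $L\ln^2L$. By Eq. (7) and $h(q)\ge q/s^2$, the remaining weight is $O(e^{-c\ln^2L})$ for both. Hence

$$|p(m|J_A)-p'(k)|\le o(1)\,p'(k)+O(L^{-10}),$$

and it suffices to study $p'$.

**An exact mixture.** Vandermonde's identity gives

$$\frac{(\Omega+J_++1)!}{(\Omega-J_B)!\,(\Omega+J_B+1)!}=\sum_{N\ge0}\frac{(J_+-J_B)_N\,(J_++J_B+1)_N}{N!\,(\Omega-J_++N)!}, \tag{C1}$$

where reciprocals of negative factorials vanish.

Represent the two spins in Eq. (10) by Schwinger bosons $c_{\uparrow,\downarrow}$ and $d_{\uparrow,\downarrow}$, and let $E=c_\uparrow d_\downarrow-c_\downarrow d_\uparrow$. This operator commutes with the total spin and lowers $J_+$ by one. Moreover, $E^\dagger E=(J_+-J_B)(J_++J_B+1)$. The numerator in Eq. (C1) is thus the eigenvalue of $(E^\dagger)^NE^N$.

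The state $|J,M\rangle\otimes|J_A,-m\rangle$ has occupations $(2J-r,r)$ and $(k,2J_A-k)$. The binomial expansion of $E^N$ maps it to mutually orthogonal states, so the expectation value of $(E^\dagger)^NE^N$ is

$$N!^2\sum_i\binom ri\binom{2J-r}{N-i}\binom ki\binom{2J_A-k}{N-i}.$$

Let $\mathrm{Hy}(i|r,n,N)=\binom ri\binom{n-r}{N-i}/\binom nN$ be the hypergeometric law. Normalizing over $k$ gives $p'=\sum_N\pi_Np_N$, with

$$p_N(k)=\frac{N+1}{2J_A+1}\sum_i\mathrm{Hy}(i|r,2J,N)\,\mathrm{Hy}(i|k,2J_A,N), \tag{C2}$$

$$\pi_N\propto\binom{2J_A+1}{N+1}\binom{\Omega+J_-}{2J-N}.$$

The law $p_N$ describes a two-step sampling. First draw $i$ from $\mathrm{Hy}(\cdot|r,2J,N)$. Then take $k$ to be the $(i+1)$th smallest element of a uniformly random $(N+1)$-element subset of $\{0,\dots,2J_A\}$.

A hypergeometric variable is distributed as a sum of independent Bernoulli variables. It therefore obeys Chernoff bounds, and if its variance is $v$, its probabilities differ from the Gaussian density by $O(1/v)$ uniformly [20].

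Under $\pi$, the variable $N+1$ is hypergeometric, conditioned to be positive. Its mean before conditioning is

$$\frac{(2J+1)(2J_A+1)}{\Omega+J_++1}=\bar N[1+o(1)],\qquad \bar N\equiv\frac{2J_A}{G}\asymp\omega^2\to\infty.$$

Hence $N/\bar N\to1$ in probability. The means of $N+1$ and $(N+1)^{-2}$ are $O(\bar N)$ and $O(\bar N^{-2})$, respectively.

**Regularity.** Since $r\le J$ and $N\le2J_A\le[1+o(1)]J$, the variable $i$ has variance at least $cNr/J$. Equation (C2) then gives

$$p_N(k)\le\frac{C(N+1)}{J\sqrt{1+Nr/J}}.$$

Given $i$, the order statistic $k$ has mean $(i+1)(2J_A+2)/(N+2)-1$ and variance at most $(i+1)(2J_A+2)^2/(N+2)^2$. The mean of $i$ is $Nr/(2J)$, and its variance is no larger. Therefore

$$\sum_kp_N(k)(k-k_0)^2\le C\left[\frac{J^2}{(N+1)^2}+\frac{Jr}{N+1}\right].$$

Averaging both bounds over $N$, with $J/\bar N\asymp G$, shows that $p'$ is regular.

**Limit laws.** We may now take $N=\bar N[1+o(1)]$. Since $r/G\asymp(J^2-M^2)/L$, the two cases of Eq. (27) are $r/G\to\infty$ and $r=O(G)$.

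Suppose first that $r/G\to\infty$, and put $r_*=(J^2-M^2)/(2J)$. For $|k-k_0|=O(\Delta)$, the two hypergeometric laws in Eq. (C2) have means differing by $(k-k_0)[1+o(1)]/G$. Up to factors $1+o(1)$, their variances are

$$v_1=\frac fG\Big(1-\frac fG\Big)r_*,\qquad v_2=\frac fG\Big(1-\frac1G\Big)r_*,$$

and both diverge. The local limit theorem shows that, on every such window, $p_N(k)$ is $1+o(1)$ times the Gaussian density with mean $k_0$ and variance

$$G^2(v_1+v_2)=f(1-f)(2\nu+1)\,r_*\asymp\Delta^2.$$

This implies convergence in total variation to the discretized Gaussian, which is regular. Since $2\nu+1=\coth(h/2)$, its entropy is the first line of Eq. (27) up to $o(1)$.

Suppose next that $r=O(G)$, and note that $G/J\asymp\omega^{-2}\to0$. Sampling $\ell$ items from a two-color urn of size $n$, with or without replacement, gives laws within $O(\ell/n)$ in total variation [21]. Hence the law of $i$ is within $o(1)$ of the binomial law with parameters $r$ and $f/G$. In particular, $i$ is bounded in probability.

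For the same reason, for each fixed $A$, membership of the first $AG$ integers in the random subset is within $o(1)$ of independent trials with success probability $1/G$. The $(i+1)$th success falls in that range with probability tending to one as $A\to\infty$. Its position has the negative binomial law in Eq. (25), so $p_N$ approaches $Q$ in total variation. Finally, $Q$ is regular, because $Q\le1/G$, its second moment is $O(G^2)$, and $k_0=O(G)$. This proves Eq. (31). ∎
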